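\documentclass[11pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\OB}{\mathcal{O}\mathbb{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Ainf}{A_{\mathrm{inf}}}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\ann}{\mathrm{ann}}
\newcommand{\cir}{\mathrm{circ}}
\newcommand{\proet}{\mathrm{pro\acute{e}t}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\hsum}{\mathop{\widehat{\bigoplus}}}
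\let\epsilon\varepsilon
\let\phi\varphi

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title{A local proof of the arithmetic \'etale--crystalline comparison with coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Hauck's comparison between the pro-\'etale cohomology of a crystalline local system on the arithmetic generic fibre of a smooth $p$-adic formal scheme and the crystalline cohomology of its $F$-isocrystal. The proof reduces the statement to the de Rham cohomology of an annulus and a bound on Frobenius slopes. It uses no prismatic or syntomic cohomology and no comparison theorem for the geometric generic fibre. As the argument is local, it also removes the properness hypothesis.
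\end{abstract}

\tableofcontents

\section{Introduction}

Let $V$ be a crystalline representation of $G_{\Q_p}$ with Hodge--Tate weights at most $-2$, where $\Q_p(1)$ has weight $-1$. By work of Bloch--Kato \cite{BK}, the group $H^1(G_{\Q_p},V)$ is isomorphic to $D_\crys(V)$. This paper is about the following version of that statement in higher dimension.

\begin{thm}\label{thm:main}
Let $X$ be a smooth qcqs $p$-adic formal scheme over $\Z_p$ and let $i\geq 0$. Let $L$ be a crystalline local system on $X_\eta$ with associated $F$-isocrystal $\cE$, and assume that no Hodge--Tate weight of $L$ exceeds $-i-1$. Then there is a morphism
\[
\delta_L\colon R\Gamma_\crys(X_{p=0},\cE)[\tfrac1p][-1]\longrightarrow R\Gamma_\proet(X_\eta,L)[\tfrac1p],
\]
natural in $(X,L)$, which is an isomorphism on $\tau^{\leq i}$ and is injective on $H^{i+1}$.
\end{thm}

For proper $X$, this is the main theorem of Hauck's thesis \cite{Hau24}, see also \cite{Hau25}. The proof given there attaches to $L$ an analytic prismatic $F$-crystal, using the equivalence of Guo--Reinecke \cite{GR}, and then an $F$-gauge. The syntomic cohomology of this $F$-gauge is compared with the right-hand side by analysing the reduced locus of the syntomification, and with the left-hand side by a Beilinson fibre square. The non-proper case is left open in \cite{Hau24}; according to \cite{Hau25}, it should follow from unpublished work of Lurie.

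Our strategy is to tensor $L$ with a form of the fundamental exact sequence,
\[
0\to\Q_p\to\B_\ann\oplus\B_\dR^+\to\B_\cir\oplus\B_\dR\to0,
\]
and to compute the cohomology of each term. Here $\B_\ann$ consists of functions on an annulus in the Fargues--Fontaine space $Y$, with poles allowed at the zeros of $t$, and $\B_\cir$ consists of functions near one of its boundary circles. Since $t$ is invertible in $\B_\ann$, $\B_\cir$ and $\B_\dR$, we may replace $L$ by $\cE$ in these three terms. Locally on $X$, writing $H^n$ for the rational crystalline cohomology of $\cE$, we find that their cohomology groups in degree $n$ are
\[
H^n\oplus H^{n-1}\lambda\oplus H^{n-1}\kappa,\qquad H^n\oplus H^{n-1}\kappa,\qquad H^n\oplus H^{n-1}\lambda.
\]
The classes $\lambda$ and $\kappa$ come from two logarithmic differential forms on an annulus over $\Q_p$, and $\phi(\kappa)=p\kappa$. The hypothesis on the weights has two consequences: $L\otimes\B_\dR^+$ has no cohomology in degrees $\leq i$, and $1-p\phi$ is bijective on $H^n$ for $n<i$. In degrees $n\leq i$, everything in the long exact sequence therefore cancels except for one copy of $H^n$, and this is the theorem.

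The closest earlier argument is that of Colmez--Nizio\l{} for Tate twists, see \cite[Cor.~1.4]{CN}. Abhinandan \cite{Abh} extended their comparison of syntomic and \'etale cohomology to finite height and Fontaine--Laffaille coefficients by means of Wach modules. From \cite{CN} we take the use of annuli, the passage from a group to its Lie algebra and the operator $\psi$. Our individual computations also follow known patterns. Lemma~\ref{lem:geom} is an easy variant of the acyclicity theorem of Andreatta--Brinon \cite{AB}, proved by a Koszul computation as in \cite{BMS} and \cite{LB}. Lemma~\ref{lem:decomp} is a decompletion in the style of Tate and Cherbonnier--Colmez \cite{CC}, and the differential operator in Lemma~\ref{lem:annulus} is that of Berger \cite{Ber}. The Galois cohomology of functions on $Y$ is also studied in \cite{CGN}, and \cite{Hau26} proves related comparisons for partially proper rigid spaces using analytic stacks.

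What we add is the arrangement of these tools. Once $t$ is inverted, the coefficients drop out of the local computation by the projection formula. We therefore need no integral structure attached to $L$, no syntomic complex and no comparison between different period maps.

For proper $X$, one could also start from the crystalline comparison theorem for the geometric generic fibre and use Hochschild--Serre and \cite{BK}; compare the discussion preceding \cite[Cor.~1.4]{CN}. That route moves the work into the comparison theorem, whose proof in \cite{TT} needs both \cite{AB} and Scholze's primitive comparison theorem, and it needs Tate's duality and Euler characteristic formula as well. We use none of these. Our inputs are the foundational facts in Propositions~\ref{prop:FF} and~\ref{prop:recall} and three classical facts about slopes, stated in Section~\ref{sect:frob}.

\bigskip

\textbf{Outline of the paper.} In Section~\ref{sect:recall}, we set up the period sheaves and define $\delta_L$. Section~\ref{sect:local} computes their cohomology on small affines. In Section~\ref{sect:comparison}, we bound the Frobenius and deduce Theorem~\ref{thm:main}. The theorem in \cite{Hau24} asserts the existence of a natural morphism, and we do not compare $\delta_L$ with the one constructed there.

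\bigskip

\textbf{Notations and conventions.} The prime $p$ is arbitrary and $|p|=p^{-1}$, $v(p)=1$. Cohomology of adic spaces is taken on the pro-\'etale site of \cite{Sch}; on qcqs objects, it commutes with filtered colimits. We write $\Q_p^\cyc$ for the completion of $\Q_p(\mu_{p^\infty})$ and $\chi\colon\Gamma\cong\Z_p^\times$ for its Galois group with the cyclotomic character. We fix $\epsilon=(1,\zeta_p,\zeta_{p^2},\dots)$ and put
\[
\mu=[\epsilon]-1,\qquad \xi=\frac{\mu}{[\epsilon^{1/p}]-1},\qquad t=\log[\epsilon],\qquad z=[\epsilon^{1/p^4}],\qquad \Lambda=\Z[\tfrac1p]\cap[0,1).
\]
Group cohomology is continuous, and $\lambda$ denotes the class of $\log\chi$ in any first cohomology group. We call $X=\Spf R$ \emph{small} if it is connected and comes with an \'etale map to $\Spf\Z_p\langle T_1^{\pm1},\dots,T_d^{\pm1}\rangle$. In that case, $\phi$ is the Frobenius lift on $R$ with $\phi(T_j)=T_j^p$.

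\section{Recollections on period sheaves}\label{sect:recall}

\subsection{The fundamental exact sequence}

Let $U=\Spa(A,A^+)$ be affinoid perfectoid over $\Q_p^\cyc$ and let $I=[a,b]\subset(1,p^2)$ have rational endpoints. Choose an element $p^\flat$ of valuation $1$ in the tilt of $\Q_p^\cyc$. Then $\B_I(U)$ is the ring of functions on the rational subset $\{0\neq|p|^b\leq|[p^\flat]|\leq|p|^a\}$ of $\Spa\Ainf(A^+)$, equipped with its spectral norm.

Since $z-1\equiv[\epsilon^{1/p^4}-1]$ modulo $p$, this subset is the preimage of the annulus over $\Q_p$ given by $p^3(p-1)\,v(z-1)\in I$. If $\cR_I$ denotes the ring of functions on this annulus, we thus have
\begin{equation}\label{eq:BI}
\B_I(U)=\Ainf(A^+)\hot_{\Z_p[[z-1]]}\cR_I.
\end{equation}
In $\B_I(U)$, we have $|\xi|\leq|p|$ and $|\mu|\leq|p|^{p/(p-1)}$. Hence $t/\mu$ is a unit and there is a natural map $A_\crys(A^+)\to\B_I(U)$. If $p\notin I$, then $t=p^4\log z$ is a unit of $\cR_I$. If $p\in I$, its zeros on the annulus are the primitive $p^3$-th roots of unity, and they are simple.

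\begin{prop}\label{prop:FF}
The following hold on $X_{\eta,\proet}$.
\begin{enumerate}[label=(\roman*)]
\item $\B_I$ is a $t$-torsion free sheaf without higher cohomology on affinoid perfectoids.
\item For $1<a<b<2$, the sequence $0\to\Q_p\to\B_{[a,pb]}\xrightarrow{1-\phi}\B_{[a,b]}\to0$ is exact.
\item For $p\in I$, let $\iota\colon\B_I\to\B_\dR^+$ be $\phi$ followed by completion along $\xi=0$. Then $\iota$ induces an isomorphism $\B_I[\frac1t]/\B_I\cong\B_\dR/\B_\dR^+$.
\end{enumerate}
\end{prop}
\begin{proof}
See \cite[Prop.~II.1.4, II.2.1, II.2.5.(ii)]{FS} and also \cite[\S4]{Bos}. For (ii), note that $\B_{[a,pb]}(U)\to\B_{[a,b]}(U)$ computes the cohomology of the structure sheaf on the Fargues--Fontaine curve of $U$, which is $R\Gamma(U,\Q_p)$ by loc.\ cit. A class in $H^1(U,\Q_p)$ dies on a $\Z_p$-torsor, and this is a cover in our site.
\end{proof}

\begin{defi}
With colimits taken over the rational numbers $1<a<\frac32<b<2$, we put
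\[
\B_\cir\coloneqq\colim\B_{[a,b]},\qquad \B_\ann\coloneqq\colim\B_{[a,pb]}[\tfrac1t].
\]
\end{defi}

Both sheaves are algebras over $\B_\crys=\mathbb{A}_\crys[\frac1t]$. The restriction $\B_\ann\to\B_\cir$ is $\B_\crys$-linear, while $\phi\colon\B_\ann\to\B_\cir$ and $\iota\colon\B_\ann\to\B_\dR$ are semilinear for the Frobenius of $\B_\crys$. Parts (ii) and (iii) above combine to an exact sequence
\begin{equation}\label{eq:fes}
0\to\Q_p\to\B_\ann\oplus\B_\dR^+\xrightarrow{(x,y)\mapsto(x-\phi x,\ \iota x-y)}\B_\cir\oplus\B_\dR\to0.
\end{equation}

\subsection{Crystalline local systems and the comparison morphism}

As in \cite{Hau24}, a $\Z_p$-local system $L$ on $X_\eta$ is \emph{crystalline} with associated $F$-isocrystal $\cE$ if it comes with a Frobenius-equivariant isomorphism $\B_\crys(\cE)\cong L\otimes\B_\crys$. Here $\cE$ is a coherent crystal up to isogeny, and $\B_\crys(\cE)$ is obtained by evaluating it on the rings $A_\crys(A^+)$ and inverting $t$. Evaluating $\cE$ on $X$ and inverting $p$ gives a vector bundle $E$ with flat connection $\nabla$ on $X_\eta$, which we also view as an $\mathcal{O}_X[\frac1p]$-module. We write $\DR(E)$ for its de Rham complex.

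\begin{prop}\label{prop:recall}
Let $X$ be smooth and qcqs, and let $L$, $\cE$ and $E$ be as above.
\begin{enumerate}[label=(\roman*)]
\item There is a natural isomorphism $R\Gamma_\crys(X_{p=0},\cE)[\frac1p]\cong R\Gamma(X,\DR(E))$.
\item There is a horizontal map of structural period sheaves $\OB_\crys\to\OB_\dR$. Their de Rham complexes are a resolution of $\B_\crys$ and a filtered resolution of $\B_\dR$, respectively.
\item The crystal property of $\cE$ gives a horizontal isomorphism $E\otimes\OB_\crys\cong L\otimes\OB_\crys$, which commutes with $\phi$ if $X$ is small. It identifies $E$ with the filtered vector bundle $D_\dR(L)$ and becomes a filtered isomorphism over $\OB_\dR$.
\item If $X=\Spf R$ is small, then $H^*(X_\eta,\gr^k\OB_\dR)$ vanishes for $k\neq0$, and for $k=0$ it is free over $R[\frac1p]$ with basis $1,\lambda$.
\end{enumerate}
\end{prop}
\begin{proof}
For (i), see \cite[\S7]{BO}; for (ii), \cite[\S2]{TT} and \cite[Cor.~6.13]{Sch}; for (iii), \cite[Prop.~2.36, Cor.~2.37, Prop.~2.38]{GR}; for (iv), \cite[Prop.~6.16]{Sch}.
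\end{proof}

The Hodge--Tate weights of $L$ are the integers $k$ with $\gr^kE\neq0$. The hypothesis of Theorem~\ref{thm:main} therefore says that $\Fil^{-i}E=0$.

Let $\pi\colon X_{\eta,\proet}\to X_{\mathrm{Zar}}$ be the projection. Parts (ii) and (iii) give a morphism
\[
c\colon\DR(E)\to R\pi_*\DR(E\otimes\OB_\crys)\cong R\pi_*(L\otimes\B_\crys),
\]
which commutes with $\phi$ if $X$ is small.

\begin{defi}
The morphism $\delta_L$ is obtained by applying $R\Gamma(X,-)[-1]$ to the composite
\begin{equation}\label{eq:delta}
\DR(E)\xrightarrow{c}R\pi_*(L\otimes\B_\crys)\to R\pi_*(L\otimes\B_\cir)\to R\pi_*L[\tfrac1p][1],
\end{equation}
where the last arrow is the boundary map of \eqref{eq:fes} on the summand $\B_\cir$.
\end{defi}

Each arrow in \eqref{eq:delta} is natural in $(X,L)$, and hence so is $\delta_L$.

\section{Cohomology of the period sheaves}\label{sect:local}

In this section, $X=\Spf R$ is small and $L$ is any crystalline local system. Let $D$ be the finite projective $R[\frac1p]$-module of sections of $E$ and put $H^n\coloneqq H^n(\DR(D))$. For $x\in H^n$ and a cohomology class $\beta$ of a $\B_\crys$-algebra, we abbreviate $c(x)\cup\beta$ to $x\beta$. Our goal is the following computation.

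\begin{prop}\label{prop:local}
There is a class $\kappa\in H^1(\Spa\Q_p,\B_\ann)$ such that $\iota(\kappa)=0$, the restriction of $\kappa$ spans $H^1(\Spa\Q_p,\B_\cir)$, and $\phi(\kappa)=p\kappa$ in the latter group. For all $n$, we have
\begin{align*}
H^n(X_\eta,L\otimes\B_\ann)&=H^n\oplus H^{n-1}\lambda\oplus H^{n-1}\kappa,\\
H^n(X_\eta,L\otimes\B_\cir)&=H^n\oplus H^{n-1}\kappa,\\
H^n(X_\eta,L\otimes\B_\dR)&=H^n\oplus H^{n-1}\lambda,
\end{align*}
meaning that $c$ and cup product define isomorphisms from right to left. If $\Fil^{-i}E=0$, then $H^n(X_\eta,L\otimes\B_\dR^+)=0$ for $n\leq i$.
\end{prop}

\subsection{The geometric direction}

Consider the affinoid perfectoids $U=\Spa(A,A^+)\in X_{\eta,\proet}$ over $\Q_p^\cyc$ on which the $T_j$ have compatible $p$-power roots $T_j^\flat$; they form a basis of the site. The completed divided power envelope of $R\otimes\Ainf(A^+)\to A^+$, from which $\OB_\crys(U)$ is obtained by inverting $t$, is the completed divided power algebra over $A_\crys(A^+)$ in the variables $u_j=[T_j^\flat]/T_j-1$, see \cite[\S2]{TT}. Completed base change along $A_\crys(A^+)\to\B_I(U)$ defines
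\[
\OB_I(U)\coloneqq\hsum_{m\in\mathbb{N}^d}\B_I(U)\,u^{[m]}.
\]
An exact complex of Banach spaces remains exact after taking a completed direct sum of copies of it. Hence $\OB_I$ is a sheaf without higher cohomology on these $U$. By the divided power Poincar\'e lemma, its de Rham complex resolves $\B_I$. We define $\OB_\cir$ and $\OB_\ann$ by the same colimits as before, and we put $B_I\coloneqq\B_I(\Spa\Q_p^\cyc)$.

\begin{lem}\label{lem:geom}
The natural map is an isomorphism
\[
\colim_k R\Gamma(\Gamma,R[\tfrac1p]\hot t^{-k}B_I)\cong R\Gamma(X_\eta,\OB_I[\tfrac1t]).
\]
\end{lem}
\begin{proof}
Let $S=\Spa\Q_p^\cyc\times\Gamma^n$ be a term of the \v{C}ech nerve of $\Spa\Q_p^\cyc\to\Spa\Q_p$, so that $\B_I(S)$ is the ring of continuous maps $\Gamma^n\to B_I$. Put $Q=R[\frac1p]\hot\B_I(S)$. By descent, it suffices to show that $Q[\frac1t]\to R\Gamma(X_\eta\times S,\OB_I)[\frac1t]$ is an isomorphism.

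Let $U=\Spa(A,A^+)$ be the $\Z_p^d$-cover of $X_\eta\times S$ obtained by adjoining all $p$-power roots of the $T_j$, and let $\gamma_1,\dots,\gamma_d$ be the standard generators of its group. Then $R\Gamma(X_\eta\times S,\OB_I)$ is the Koszul complex of the $\gamma_j-1$ on $\OB_I(U)$.

By \'etaleness, $T_j\mapsto[T_j^\flat]$ embeds a second copy $\widetilde R$ of $R$ into $\Ainf(A^+)$. The monomials $[T^\flat]^\alpha$ with $\alpha\in\Lambda^d$ form a topological basis of $\Ainf(A^+)$ over $\widetilde R\hot\mathbb{A}_{\mathrm{inf}}(S)$, as one checks modulo $\xi$. Moreover, $\hsum_m\widetilde R\,u^{[m]}=\hsum_mR\,u^{[m]}$, since both are the completed divided power envelope of $R\otimes\widetilde R\to R$. Using \eqref{eq:BI}, we get
\[
\OB_I(U)=\hsum_{\alpha\in\Lambda^d}N\,[T^\flat]^\alpha,\qquad N\coloneqq\hsum_mQ\,u^{[m]}.
\]
The operator $\gamma_j$ is $Q$-linear and multiplies $1+u_j$ by $[\epsilon]=\exp(t)$. On $N$, it is therefore equal to $\exp(t\partial_j)$, where $\partial_j=(1+u_j)\,\partial/\partial u_j$ has norm at most $1$. As $|t|<|p|^{1/(p-1)}$, we can write $\exp(t\partial_j)=1+\mu\partial_jw_j$, where $w_j$ is a power series in $\partial_j$ with $\|w_j-1\|<1$. On the summand indexed by $\alpha$, this gives
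\[
\gamma_j-1=([\epsilon^{\alpha_j}]-1)+[\epsilon^{\alpha_j}]\,\mu\,\partial_jw_j.
\]

If $\alpha_j\neq0$, then $[\epsilon^{\alpha_j}]-1$ divides $[\epsilon^{1/p}]-1$ in $\Ainf(\Z_p^\cyc)$, so $\mu=([\epsilon^{\alpha_j}]-1)y$ with $|y|\leq|\xi|<1$. The operator $h=y(1+[\epsilon^{\alpha_j}]y\partial_jw_j)^{-1}$ has norm at most $1$, commutes with all $\gamma_k$ and satisfies $(\gamma_j-1)h=\mu$. Thus $\mu$ is null-homotopic on the Koszul complex of the completed sum over all $\alpha\neq0$, and this part vanishes after inverting $t$.

For $\alpha=0$, we have $\gamma_j-1=\mu\partial_jw_j$. After inverting $t$, the Koszul complex is thus isomorphic to that of the $\partial_j$ on $N[\frac1t]$. It resolves $Q[\frac1t]$ by the divided power Poincar\'e lemma.
\end{proof}

\subsection{The arithmetic direction}

Let $M$ be a $\Q_p$-Banach space with trivial $\Gamma$-action. We first replace $B_I$ by $\cR_I$.

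\begin{lem}\label{lem:decomp}
For all $k\geq0$, the map $R\Gamma(\Gamma,M\hot t^{-k}\cR_I)\to R\Gamma(\Gamma,M\hot t^{-k}B_I)$ is an isomorphism.
\end{lem}
\begin{proof}
Put $q=z^p$, so that $|q-1|=|z-1|^p>|p|$ on our annulus. Let $\cR'$ be the ring of functions on its image under $z\mapsto q$; then $1,z,\dots,z^{p-1}$ is a basis of $\cR_I$ over $\cR'$. The $q^\alpha$ with $\alpha\in\Lambda$ form a topological basis of $\Ainf(\Z_p^\cyc)$ over $\Z_p[[q-1]]$, as one checks modulo $p$. Hence
\[
t^{-k}B_I=t^{-k}\cR_I\oplus\hsum_{n\geq2}N_n,\qquad N_n\coloneqq\bigoplus_{\alpha\in\Lambda,\ v(\alpha)=-n}t^{-k}\cR'\,q^\alpha.
\]
We transport norms from $\cR'$ to $t^{-k}\cR'$, and then $\Gamma$ acts on each $N_n$ by isometries.

Choose $\gamma\in\Gamma$ with $\chi(\gamma)=1+p^2$. It topologically generates an open subgroup, so it suffices to show that $\gamma-1$ has an inverse of norm at most $p$ on every $N_n$. Put $\sigma=\gamma^{p^{n-2}}$. As $\gamma-1$ divides $\sigma-1$ in $\Z[\gamma]$, it is enough to show the same for $\sigma-1$. If $v(\alpha)=-n$, then $m=(\chi(\sigma)-1)\alpha$ lies in $\Z_p^\times$, and for $f\in t^{-k}\cR'$ we have
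\[
(\sigma-1)(fq^\alpha)=\bigl((q^m-1)f+q^m(\sigma-1)f\bigr)q^\alpha.
\]
Consider the Gauss norm on a circle $|q-1|=s$ of the annulus, and recall that $|p|<s<1$. The element $q^m-1$ is a unit of $\cR'$ of norm $s$. On the other hand, $\sigma(q)-q$ is divisible by $q^{p^2}-1\in(q-1)(p,q-1)^2$. Thus $\sigma$ multiplies both $q-1$ and $t$ by elements at distance at most $s^2$ from $1$, and expanding $t^kf$ as a Laurent series in $q-1$ gives $|(\sigma-1)f|\leq s^2|f|$. So the first term dominates on every circle, and a geometric series yields an inverse of norm at most $\max s^{-1}\leq p$.
\end{proof}

Write $H^*_\cir(M)$ and $H^*_\ann(M)$ for the colimit over $k$, $a$ and $b$ of the groups $H^*(\Gamma,M\hot t^{-k}\cR_I)$, with $I=[a,b]$ and $I=[a,pb]$, respectively. By Lemma~\ref{lem:decomp}, taking $M=\Q_p$ gives the cohomology of $\B_\cir$ and $\B_\ann$ on $\Spa\Q_p$.

\begin{lem}\label{lem:annulus}
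There is a class $\kappa\in H^1_\ann(\Q_p)$ with $\iota(\kappa)=0$ and with $\phi(\kappa)=p\kappa$ in $H^1_\cir(\Q_p)$, such that for all $M$
\[
H^*_\cir(M)=M\oplus M\kappa,\qquad H^*_\ann(M)=M\oplus M\lambda\oplus M\kappa.
\]
\end{lem}
\begin{proof}
The derivation $\Theta=t\frac{d}{dt}=z\log(z)\frac{d}{dz}$ has norm at most $p^5$ on each $t^{-k}\cR_I$, because $|\log z|\leq p^4$ and $|z-1|>|p|$. Choose $\gamma\in\Gamma$ with $\chi(\gamma)=\exp(p^7)$. Then $\gamma=\exp(p^7\Theta)$, since both automorphisms send $z$ to $z^{\chi(\gamma)}$. Hence $\gamma-1$ is the product of $\Theta$ and an invertible operator commuting with it. As $\Gamma$ is abelian and $\gamma$ topologically generates an open subgroup, the cohomology of $\Gamma$ consists of the $\Gamma$-invariants of $\ker\Theta$ in degree $0$ and of $\coker\Theta$ in degree $1$.

The form $dt/t$ is fixed by $\Gamma$ and $\phi$, and $df=\Theta(f)\,dt/t$. Once $t$ is inverted, $f\mapsto f\,dt/t$ therefore identifies the kernel and cokernel of $\Theta$, compatibly with $\Gamma$ and $\phi$, with the de Rham cohomology of $(M\hot\cR_I)[\frac1t]$. The kernel is $M$. Put
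\[
\kappa\coloneqq d\log(z-1).
\]
A Laurent series in $z-1$ without term of degree $-1$ can be integrated termwise after shrinking the interval at both ends. In the colimit, the first de Rham cohomology is thus $M\kappa$ for the circle. For the annulus, a form with zero residue at the zeros of $t$ differs from a form without poles by an exact form, and a primitive of a form without poles has no poles. So we get a $\Gamma$-equivariant exact sequence
\[
0\to M\kappa\to H^1_\dR\xrightarrow{\mathrm{res}}M\otimes\Q_p(\zeta_{p^3})\to0.
\]
The invariants of the last term are $M$. They lift to $M\,dt/t$, and $dt/t$ corresponds to the cocycle $p^{-7}\log\chi$.

For $g\in\Gamma$, the functions
\[
\frac{g(z-1)}{\chi(g)(z-1)}\qquad\text{and}\qquad\frac{z^p-1}{(z-1)^p}
\]
are at distance less than $1$ from $1$, so they have logarithms. Hence the class $\kappa$ is $\Gamma$-invariant and $\phi(\kappa)=p\kappa$. Finally, $\kappa$ corresponds to the function $f=z\log(z)/(z-1)$. Since $\iota(z)=\zeta_{p^3}\exp(t/p^3)$, we have $\iota(f)\in t\,\Q_p(\zeta_{p^3})[[t]]$. On this space $\gamma-1$ is bijective, so $\iota(\kappa)=0$.
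\end{proof}

\subsection{Adding coefficients}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Let $\B$ be $\B_\ann$ or $\B_\cir$. By the three lemmas, applied with $M=R[\frac1p]$, the module $H^*(X_\eta,\OB)$ is free over $R[\frac1p]$ on the classes $\beta\in\{1,\lambda,\kappa\}$, respectively $\beta\in\{1,\kappa\}$. By Proposition~\ref{prop:recall}(iii) and the Poincar\'e lemma, $\DR(E\otimes\OB)$ is a $\B$-linear resolution of $L\otimes\B$. The map given by $c$ and cup product is thus
\[
\bigoplus_\beta\DR(D)[-\deg\beta]\longrightarrow R\Gamma(X_\eta,\DR(E\otimes\OB)).
\]
It respects the finite filtrations by the degree of forms. It is an isomorphism on graded pieces because each term of $\DR(D)$ is finite projective over $R[\frac1p]$. This proves the first two formulas.

For $\B_\dR$, the same construction gives compatible maps
\[
(1,\lambda)\colon\Fil^k\DR(D)\oplus\Fil^k\DR(D)[-1]\longrightarrow R\Gamma(X_\eta,L\otimes\Fil^k\B_\dR),
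\]
where $\Fil^k\DR(D)$ has $\Fil^{k-n}D\otimes\Omega^n$ in degree $n$. They are isomorphisms on graded pieces by Proposition~\ref{prop:recall}(ii)--(iv). Both filtrations are complete, by \cite[Thm.~6.5]{Sch} on the right, so the maps are isomorphisms for all $k$. Letting $k\to-\infty$ gives the third formula. If $\Fil^{-i}E=0$, then $\Fil^0\DR(D)$ is zero in degrees $\leq i$, and $k=0$ gives the last assertion.
\end{proof}

\section{Comparing crystalline cohomology and \'etale cohomology}\label{sect:comparison}

\subsection{The Frobenius on crystalline cohomology}\label{sect:frob}

We use three classical facts about slopes.
\begin{enumerate}[label=(\alph*)]
\item The Newton polygon of an $F$-isocrystal on a smooth connected $\mathbb{F}_p$-scheme is constant on a dense open subset, see \cite[Thm.~2.3.1]{Kat}.
\item The filtered $\phi$-module of a crystalline representation is weakly admissible, see \cite[\S5.4]{Fon}. In particular, no slope exceeds the largest jump of the filtration.
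\item By Dieudonn\'e--Manin, an $F$-isocrystal over an algebraically closed field has a basis in which some power $\phi^N$ is diagonal with entries $p^{Ns}$, where $s$ runs through the slopes.
\end{enumerate}

\begin{lem}\label{lem:frob}
In the setting of Section~\ref{sect:local}, the Frobenius $\phi$ is bijective on every $H^n$. If $\Fil^{-i}E=0$, then $1-p\phi$ is bijective on $H^n$ for $n<i$.
\end{lem}
\begin{proof}
Since $\phi^*D\cong D$, we have $D=\bigoplus_mT^m\phi(D)$, where $m$ runs through $\{0,\dots,p-1\}^d$. Define $\psi\colon D\to D$ by $\psi(\sum_mT^m\phi(x_m))=x_0$. In the basis $d\log T_j$, the complex $\DR(D)$ is the Koszul complex of the operators $\nabla_j=\nabla(T_j\,\partial/\partial T_j)$, and its Frobenius is $p^n\phi$ in degree $n$. We have
\[
\nabla_j(T^m\phi(x))=T^m\phi\bigl((m_j+p\nabla_j)x\bigr).
\]
As $\cE$ comes from a crystal, the $\nabla_j$ preserve a $p$-adically complete lattice in $D$. So $m_j+p\nabla_j$ is invertible for $m_j\neq0$, and the summands of $\DR(D)$ with $m\neq0$ are acyclic. Hence the Frobenius is bijective on cohomology, and its inverse is induced by the map of complexes which is $p^{-n}\psi$ in degree $n$.

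Now assume that $\Fil^{-i}E=0$. We claim that, for some constant $C$ and all $k\geq0$,
\begin{equation}\label{eq:psi}
\|\psi^k\|\leq C\,p^{-(i+1)k}.
\end{equation}
Any closed point $x$ of $X_{p=0}$ lifts to a $W(k(x))$-point of $X$. The fibre of $L$ there is a crystalline representation whose filtered $\phi$-module is the fibre of $E$. By (b), the slopes of $\cE$ at $x$ are at most $-i-1$, and by (a) the same holds at the generic point.

Let $K$ be the completion of the fraction field of $R$ for the $p$-adic valuation. The operators $\phi$ and $\psi$ extend to $K$ and $D\otimes K$, with $\|\psi\|=1$ on $K$. As $D$ is projective, its topology is induced from $D\otimes K$. Fix a basis $e$ of $D\otimes K$ and write $\phi^k(e)=e\,\Phi_k$. For a column vector $y$ over $K$, we have
\[
\psi^k(e\,y)=\psi^k(\phi^k(e)\,\Phi_k^{-1}y)=e\,\psi^k(\Phi_k^{-1}y),
\]
so that $\|\psi^k\|\leq\|\Phi_k^{-1}\|$. Embed $K$ isometrically and $\phi$-equivariantly into $W(F)[\frac1p]$, where $F$ is an algebraic closure of its residue field. Then (c) gives $\|\Phi_k^{-1}\|\leq Cp^{-(i+1)k}$, as a change of basis only affects $C$. This proves \eqref{eq:psi}.

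For $n<i$, the series $\sum_k(p^{-n-1}\psi)^k$ converges by \eqref{eq:psi}. These series commute with the differentials in degrees below $i$ and preserve the closed subspaces of cocycles. They therefore induce an inverse of $1-(p\phi)^{-1}$ on $H^n$ for $n<i$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The assertion is that the cone of $\delta_L$ has no cohomology in degrees $\leq i$. Now $\delta_L$ comes from the morphism \eqref{eq:delta} of complexes of Zariski sheaves, small affines form a basis of the topology of $X$, and $R\Gamma(X,-)$ preserves $D^{\geq i+1}$. So we may assume that $X$ is small.

Tensor \eqref{eq:fes} with $L$ and let $f_n$ be the map on $n$-th cohomology induced by its surjection. We obtain exact sequences
\begin{equation}\label{eq:les}
0\to\coker f_{n-1}\to H^n(X_\eta,L)[\tfrac1p]\to\ker f_n\to0.
\end{equation}
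Let $n\leq i$, and let $r\in\Q_p$ be the constant with $\lambda=r\kappa$ in $H^1(\Spa\Q_p,\B_\cir)$. By Proposition~\ref{prop:local}, the term $\B_\dR^+$ does not contribute and $f_n$ is the map
\begin{align*}
H^n\oplus H^{n-1}\lambda\oplus H^{n-1}\kappa&\longrightarrow(H^n\oplus H^{n-1}\kappa)\oplus(H^n\oplus H^{n-1}\lambda),\\
x+y\lambda+y'\kappa&\longmapsto\Bigl((1-\phi)x+\bigl(r(1-\phi)y+(1-p\phi)y'\bigr)\kappa,\ \ \phi(x)+\phi(y)\lambda\Bigr).
\end{align*}
Modulo the first summand $H^n$ of the target, this map is triangular. Its diagonal entries are $\phi$ on $H^n$, $\phi$ on $H^{n-1}$ and $1-p\phi$ on $H^{n-1}$, and all three are bijective by Lemma~\ref{lem:frob}. Hence $f_n$ is injective and the first summand $H^n$ maps isomorphically onto $\coker f_n$.

By definition, the composite $H^{n-1}\to\coker f_{n-1}\to H^n(X_\eta,L)[\frac1p]$ is $H^n(\delta_L)$. So \eqref{eq:les} shows that $H^n(\delta_L)$ is injective for $n\leq i+1$ and bijective for $n\leq i$.
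\end{proof}

\begin{ex}
Take $X=\Spf\Z_p$, $L=\Z_p(1)$ and $i=0$. Then $H^0=\Q_p$ with $\phi=p^{-1}$, so $\ker f_1=H^0\kappa$. By \eqref{eq:les}, the group $H^1(G_{\Q_p},\Q_p(1))$ has dimension $2$, in agreement with Kummer theory. Here the class $\kappa$ accounts for the failure of $\delta_L$ to be surjective on $H^{i+1}$.
\end{ex}

\end{document}
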